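\documentclass[letterpaper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\tc}{\mathit{TC}}

\begin{document}

\title{A Short Proof of the Top Cycle Bound\\ for Large Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The top cycle is a classical rule for choosing winners from a tournament. Saile and Suksompong showed that it is unlikely to exclude any of the $n$ alternatives when the edges are oriented independently, with arbitrary probabilities in $[p,1-p]$ for some $p\in\omega(1/n)$. Their proof determines the worst-case probabilities by means of majorization, while the other proofs known to us construct short paths through a central alternative. We give a half-page proof by double counting. Its only auxiliary fact is that a tournament has at most $2k+1$ alternatives of indegree at most $k$. The same proof applies to dependent edges, and it allows almost half of the edges at each alternative to be unrestricted. A small modification yields the optimal exponential rate for the failure probability.
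\end{abstract}

\section{Introduction}

A tournament records the outcomes of all pairwise comparisons among a set of alternatives, such as the matches of a league or the majority votes between candidates. A tournament solution turns these outcomes into a set of winners \citep{BBH16}. One of the most basic solutions is the \emph{top cycle}, the smallest nonempty set whose members beat every alternative outside it. The top cycle contains all alternatives precisely when the tournament is strongly connected.

In a large random tournament, this is the typical outcome. \citet{MM62} proved so for the \emph{uniform random model}, where every edge is oriented by a fair coin. \citet{LRG96} treated the \emph{Condorcet random model}, where each edge of a transitive tournament on $n$ alternatives is reversed independently with probability $p\leq 1/2$, and found that $p\in\omega(1/n)$ suffices. The main theorem of \citet{SS20} states that the same condition suffices when every edge has its own probability in $[p,1-p]$. What makes this theorem harder is that the probabilities need not follow any ranking, so there is no evident way to tell which sets of alternatives are likely to beat all the rest.

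In this paper, we show that there is no need to identify these sets. If a set of $k\leq n/2$ alternatives beats all the rest, we give each of its members one loss against an outsider. There are many ways to do this, and yet every resulting tournament arises from at most $4^k$ sets of size $k$. Comparing the two counts proves the theorem at full strength (Section~\ref{sec:TC}). Section~\ref{sec:extensions}, which is not needed for that proof, draws further consequences from the argument. It removes the independence assumption, and it permits edge probabilities outside $[p,1-p]$, which addresses a question of \citet{SS20} in the case of the top cycle. It also improves the exponent in their bound on the failure probability.

\subsection{Related Work}

We know of three earlier routes to the theorem. \citet{SS20} take a union bound over the sets that might dominate their complement, as we do. They use multilinearity to move every edge probability to an endpoint of its range. They then show that the Condorcet random model maximizes the resulting sum, using Karamata's inequality, a majorization lemma for degree sequences, and a lemma that majorization passes to subset sums; the last of these rests on a characterization of majorization by equalizing moves. Finally, they estimate the sum in that model.

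The other two routes construct paths. \citet{KKS16} proved that any tournament is likely to have any fixed number of edge-disjoint Hamiltonian cycles once $\omega(n)$ random edges are reoriented at random. This earlier result implies the theorem by a coupling.\footnote{For $p<1/2$, generate a tournament with probabilities $(p_{i,j}-p)/(1-2p)$, and then, independently with probability $2p$, reorient each edge by a fair coin. The outcome has edge probabilities $p_{i,j}$.} Their proof shows that degrees roughly survive the perturbation, and then joins each vertex to and from a common vertex by paths of length at most three, with error estimates that depend on the degree. \citet{MS22} showed, in the model considered here, that all alternatives are likely to reach one another within six steps. They too select a hub and find paths of length at most three in both directions. These two papers establish more than strong connectivity, and we do not recover their stronger conclusions. For the top cycle, however, our argument needs no extremal model, coupling, hub, path construction, or tail estimate.

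The general tools that we use are old. The union bound over dominating sets is the classical approach to the uniform random model. Comparing two events by counting local modifications is known as \emph{switching}; see, e.g., \citet{Wor99}. Lemma~\ref{lem:degree} is the easy direction of the score condition of \citet{Lan53}, and a version of it also appears in \citet{MS22}. Our contribution is the choice of switching, with one reversed edge for each member of the dominating set, which we have not seen applied to this problem.

\section{Preliminaries}
\label{sec:prelims}

A \emph{tournament} $T$ on $A=\{a_1,\dots,a_n\}$ has exactly one directed edge between any two distinct alternatives. If the edge goes from $a$ to $b$, then $a$ \emph{dominates} $b$. The \emph{indegree} of $b$ is the number of alternatives that dominate it. For disjoint sets $B,C\subseteq A$, we say that $B$ dominates $C$ if all edges between them go from $B$ to $C$. The \emph{top cycle} $\tc(T)$ is the smallest nonempty set $B\subseteq A$ that dominates $A\setminus B$.

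In the \emph{generalized random model} \citep{KSV17}, which is Model~1 of \citet{SS20}, the edges are independent and $a_i$ dominates $a_j$ with probability $p_{i,j}=1-p_{j,i}$. An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$.

We need one standard fact.

\begin{lemma}
\label{lem:degree}
For every integer $k\geq 0$, a tournament has at most $2k+1$ alternatives of indegree at most $k$.
\end{lemma}

\begin{proof}
If there are $m$ such alternatives, each of the $\binom{m}{2}$ edges among them enters one of them. Hence $\binom{m}{2}\leq mk$, and so $m\leq 2k+1$.
\end{proof}

\section{Top Cycle}
\label{sec:TC}

This section proves the theorem of Saile and Suksompong, which we state with an explicit error bound.

\begin{theorem}
\label{thm:main}
Let $T$ be drawn from the generalized random model with $p_{i,j}\in[p,1-p]$ for all $i\neq j$, where $p=p(n)\leq 1/2$. If $np>8$, then
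\[
\Pr[\tc(T)\neq A]\leq\frac{16}{np-8}.
\]
In particular, if $p\in\omega(1/n)$, then $\tc(T)=A$ with high probability.
\end{theorem}

Let us first explain the idea. A given set of size $k$ dominates its complement with probability at most $(1-p)^{k(n-k)}$. Multiplying this by the number $\binom{n}{k}$ of such sets is too wasteful, since already for $k=1$ it requires $p$ to be of order $\log n/n$. Instead, we compare the event that the members of a set have no losses against outsiders with the event that they have one such loss each. The second event is far more likely than the first. But it still forces the members to have small indegree, so it can hold for only a few sets at a time.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\tc(T)\neq A$, then some set $B$ with $1\leq |B|\leq n/2$ either dominates $A\setminus B$ or is dominated by it. Reversing all edges exchanges these two cases and preserves the hypothesis, so it suffices to bound the probability of the first case by $8/(np-8)$.

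For a set $B$ of size $k$, where $1\leq k\leq n/2$, consider two events, viewed as sets of tournaments:
\begin{itemize}
\item $D_B$: each member of $B$ is dominated by \emph{no} alternative outside $B$;
\item $E_B$: each member of $B$ is dominated by \emph{exactly one} alternative outside $B$.
\end{itemize}

Take a tournament in $D_B$, choose for each member of $B$ one of its edges to $A\setminus B$, and reverse these $k$ edges. The result lies in $E_B$. It determines both the choice and the original tournament, because the reversed edges are exactly those that enter $B$ from outside. There are $(n-k)^k\geq(n/2)^k$ choices, and each reversal multiplies the probability of the tournament by a factor $p_{j,i}/p_{i,j}\geq p$. Therefore
\begin{equation}
\label{eq:switch}
\Pr[E_B]\geq\left(\frac{np}{2}\right)^k\Pr[D_B].
\end{equation}

In a tournament in $E_B$, every member of $B$ has indegree at most $(k-1)+1=k$. By Lemma~\ref{lem:degree}, any one tournament therefore lies in $E_B$ for at most $\binom{2k+1}{k}\leq 4^k$ sets $B$ of size $k$. Hence
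\begin{equation}
\label{eq:overlap}
\sum_{|B|=k}\Pr[E_B]\leq 4^k.
\end{equation}

By the union bound, \eqref{eq:switch}, and \eqref{eq:overlap}, the first case has probability at most
\[
\sum_{k=1}^{\lfloor n/2\rfloor}\sum_{|B|=k}\Pr[D_B]
\leq\sum_{k=1}^{\infty}\left(\frac{8}{np}\right)^k
=\frac{8}{np-8}.\qedhere
\]
\end{proof}

As \citet{SS20} observed, the condition $p\in\omega(1/n)$ cannot be weakened. In the Condorcet random model, the strongest alternative dominates all others with probability $(1-p)^{n-1}$, which tends to $e^{-c}>0$ when $p=c/n$ for a constant $c$.

\section{Extensions}
\label{sec:extensions}

We now vary the argument in two ways, first to weaken the assumptions of Theorem~\ref{thm:main} and then to sharpen its error bound.

\subsection{Dependent and Unrestricted Edges}

Inequality~\eqref{eq:overlap} holds for every distribution over tournaments, and \eqref{eq:switch} only requires that many edges can be reversed at a limited cost. Given any random tournament $T$ on $A$ and any $p>0$, call a pair of alternatives \emph{$p$-reversible} if
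\[
\Pr[T=U']\geq p\cdot\Pr[T=U]
\]
whenever the tournaments $U$ and $U'$ differ exactly on that pair. This is the case if both orientations of the pair have probability at least $p$ conditional on all other edges, a version of the finite energy condition from percolation theory. In the generalized random model, it is the case whenever $p_{i,j}\in[p,1-p]$.

\begin{theorem}
\label{thm:dependent}
Let $T$ be a random tournament on $A$ with any distribution, and let $p>0$. Suppose that each alternative belongs to at most $d$ pairs that are not $p$-reversible. If $\lambda=p(n/2-d)>4$, then
\[
\Pr[\tc(T)\neq A]\leq\frac{8}{\lambda-4}.
\]
\end{theorem}

\begin{proof}
The hypothesis is again preserved when all edges are reversed. Follow the proof of Theorem~\ref{thm:main}, but choose only edges whose pairs are $p$-reversible. Each member of $B$ has at least $n/2-d$ options. Reversing the $k$ chosen edges one at a time gives a tournament at least $p^k$ times as likely as the original one. Thus \eqref{eq:switch} becomes $\Pr[E_B]\geq\lambda^k\Pr[D_B]$. Since \eqref{eq:overlap} is unchanged, we obtain $\Pr[\tc(T)\neq A]\leq 2\sum_{k\geq 1}(4/\lambda)^k=8/(\lambda-4)$.
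\end{proof}

\citet{SS20} asked whether some edge probabilities could be allowed to leave the range $[p,1-p]$. Taking $d=(1/2-\varepsilon)n$, so that $\lambda=\varepsilon np$, gives an answer for the top cycle.

\begin{corollary}
\label{cor:range}
Fix $\varepsilon\in(0,1/2]$ and let $p\in\omega(1/n)$. Let $T$ be drawn from the generalized random model, and suppose that for each $i$, at most $(1/2-\varepsilon)n$ indices $j\neq i$ satisfy $p_{i,j}\notin[p,1-p]$. Then $\tc(T)=A$ with high probability.
\end{corollary}

The constant $1/2$ is optimal: for even $n$, with $n/2$ exceptions per alternative, one half of the alternatives can dominate the other half with certainty.

The question arose from experiments on the \emph{gap model}, in which $p_{i,j}=\frac12+(\frac12-q)\frac{j-i}{n-1}$ for $i<j$ and a parameter $q\in[0,1/2]$. Here $p_{i,j}\in[1/8,7/8]$ unless $|i-j|>3(n-1)/4$, and for each $i$ at most $\lceil (n-1)/4\rceil$ indices $j$ are that far away. Corollary~\ref{cor:range} therefore covers the gap model for all $q$, including $q=0$.

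\subsection{Exponential Rate}

With $c=np$, the proof of \citet{SS20} bounds the failure probability by $16ce^{-c/2}$ when $c\geq 10$ and $n\geq 4c$. By reversing more edges per alternative, we obtain $O(c^2e^{-c})$.

\begin{theorem}
\label{thm:rate}
Let $T$ be drawn from the generalized random model with $p_{i,j}\in[p,1-p]$ for all $i\neq j$, where $p\leq 1/2$ and $c=np\geq 1$. Then
\[
\Pr[\tc(T)\neq A]\leq 6(12ec)^2(1-p)^n.
\]
\end{theorem}

\begin{proof}
Let $t=\lfloor 2c\rfloor$. In the proof of Theorem~\ref{thm:main}, replace ``exactly one'' by ``at most $t$'' in the definition of $E_B$, and reverse for each member of $B$ any set of at most $t$ of its edges to $A\setminus B$. The result still determines the choice and the original tournament, and each reversal multiplies the probability by at least $p/(1-p)$. If $X$ is binomial with parameters $n-k$ and $p$, then
\[
\frac{\Pr[E_B]}{\Pr[D_B]}
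\geq\left(\sum_{s=0}^{t}\binom{n-k}{s}\left(\frac{p}{1-p}\right)^s\right)^k
=\left(\frac{\Pr[X\leq t]}{(1-p)^{n-k}}\right)^k
\geq\left(\frac{1}{2(1-p)^{n-k}}\right)^k,
\]
where the last step is Markov's inequality. On $E_B$, the members of $B$ have indegree at most $k-1+t$. By Lemma~\ref{lem:degree}, there are at most $2k+2t-1\leq 6ck$ such alternatives. Since $\binom{m}{k}\leq(em/k)^k$, we may replace the right-hand side of \eqref{eq:overlap} by $(6ec)^k$, and so
\[
\sum_{|B|=k}\Pr[D_B]\leq\left(12ec\,(1-p)^{n-k}\right)^k.
\]

Put $x=12ec\,(1-p)^{n/2}$. The claimed bound is $6x^2$, which is trivial if $x>1/2$, so assume that $x\leq 1/2$. The last display is at most $x^2$ for $k=1$, because $1/(1-p)\leq 2\leq 12ec$. It is at most $x^k$ for $2\leq k\leq n/2$. Summing over $k$ gives at most $3x^2$, and the symmetric case doubles this.
\end{proof}

The example at the end of Section~\ref{sec:TC} has failure probability at least $(1-p)^{n-1}$, so Theorem~\ref{thm:rate} is tight up to a factor of $O(c^2)$.

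\section{Conclusion}

We have derived the top cycle theorem of \citet{SS20} from two counts: there are many ways to give each member of a dominating set one loss, and few sets can look like the outcome in any one tournament. Neither count needs a ranking of the alternatives or independence of the edges.

Our argument says nothing about the lengths of the paths that connect the alternatives. It would be interesting to know whether a similar count gives the six-step bound of \citet{MS22}, and whether that bound remains true for dependent edges when all pairs are $p$-reversible with $p\in\omega(1/n)$.

\begin{thebibliography}{9}

\bibitem[Brandt et~al.(2016)]{BBH16}
F.~Brandt, M.~Brill, and P.~Harrenstein.
Tournament solutions.
In \emph{Handbook of Computational Social Choice}, chapter~3. Cambridge University Press, 2016.

\bibitem[Kim et~al.(2017)]{KSV17}
M.~P. Kim, W.~Suksompong, and V.~Vassilevska Williams.
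Who can win a single-elimination tournament?
\emph{SIAM Journal on Discrete Mathematics}, 31(3):1751--1764, 2017. arXiv:1511.08416.

\bibitem[Krivelevich et~al.(2016)]{KKS16}
M.~Krivelevich, M.~Kwan, and B.~Sudakov.
Cycles and matchings in randomly perturbed digraphs and hypergraphs.
\emph{Combinatorics, Probability and Computing}, 25(6):909--927, 2016. arXiv:1501.04816.

\bibitem[Landau(1953)]{Lan53}
H.~G. Landau.
On dominance relations and the structure of animal societies: III. The condition for a score structure.
\emph{Bulletin of Mathematical Biophysics}, 15:143--148, 1953.

\bibitem[{\L}uczak et~al.(1996)]{LRG96}
T.~{\L}uczak, A.~Ruci\'nski, and J.~Gruszka.
On the evolution of a random tournament.
\emph{Discrete Mathematics}, 148:311--316, 1996.

\bibitem[Manurangsi and Suksompong(2022)]{MS22}
P.~Manurangsi and W.~Suksompong.
Generalized kings and single-elimination winners in random tournaments.
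\emph{Autonomous Agents and Multi-Agent Systems}, 36, 2022. arXiv:2105.00193.

\bibitem[Moon and Moser(1962)]{MM62}
J.~W. Moon and L.~Moser.
Almost all tournaments are irreducible.
\emph{Canadian Mathematical Bulletin}, 5:61--65, 1962.

\bibitem[Saile and Suksompong(2020)]{SS20}
C.~Saile and W.~Suksompong.
Robust bounds on choosing from large tournaments.
\emph{Social Choice and Welfare}, 54:87--110, 2020. arXiv:1804.02743.

\bibitem[Wormald(1999)]{Wor99}
N.~C. Wormald.
Models of random regular graphs.
In \emph{Surveys in Combinatorics, 1999}, pages 239--298. Cambridge University Press, 1999.

\end{thebibliography}

\end{document}
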